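# Four top quark production at threshold: Coulomb corrections to all orders in perturbative QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best predictions for $pp\to t\bar tt\bar t+X$ combine next-to-leading order (NLO) corrections with soft-gluon resummation. They contain only the first term of the Coulomb series $(\alpha_s/\beta)^n$, which dominates every order at small top quark velocity $\beta$. We resum this series together with the next-to-leading soft logarithms. The Born amplitudes at threshold are obtained in closed form for all colour channels. The Laplace transform of the four-body Coulomb factor is given as an everywhere convergent series with explicit terms. We prove that it equals an exponential, fixed by the total colour charge, times a remainder that is bounded from both sides at any coupling. For $\alpha_s/\beta=0.3$ the all-order Coulomb factor in gluon fusion is $3.315\pm0.076$, against $1.826$ at NLO.

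## 1 Introduction

The production of four top quarks was observed at the Large Hadron Collider (LHC) in 2023 [1]. Its rate tests the top Yukawa coupling, four-top contact interactions and new resonances that couple to the top quark. All these uses require control of the Standard Model cross section and of the four-top invariant mass spectrum.

The NLO QCD corrections were first computed by Bevilacqua and Worek [2]. Electroweak corrections [3] and parton shower matching [4] were added later. Soft gluons have been resummed at next-to-leading logarithmic (NLL) accuracy, with one-loop constants, at the absolute threshold [5] and at fixed invariant mass [6]. The present state of the art is the NLO+NNLL calculation of Ref. [7].

In all these predictions the Coulomb exchange between slow top quarks enters only at one loop. Refs. [6, 7] explicitly leave its resummation aside. For a pair of heavy particles the resummation is well known [8, 9], but it relies on the exact two-body Green function. Four top quarks interact through six potentials whose colour matrices do not commute, and no such solution is available.

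In this paper we carry out the resummation for $t\bar tt\bar t$ at leading power in the velocity. Let $m$ be the top quark mass and $Q$ the four-top invariant mass, and set

$$E=Q-4m,\qquad \beta^2=\frac{E}{2m},\qquad \xi=\alpha_s\sqrt{m\tau},$$

where $\tau$ is the Laplace variable conjugate to $E$. For a colour channel $\kappa$ whose total representation $R$ has Casimir $C_R$, we prove that the Coulomb factor is

$$\mathcal J_\kappa(\xi)=e^{\sqrt\pi\,\chi_R\,\xi}\,F_\kappa(\xi),\qquad \chi_R=\frac{4C_F-C_R}{2},\qquad 1\le F_\kappa(\xi)\le e^{\lambda_R\xi^2} \tag{1.1}$$

for every $\xi\ge0$, with explicit constants $\lambda_R$. We give an integral formula for every Taylor coefficient, evaluate the second order and bound all higher ones. We also compute the weight of each channel. Among the Born amplitudes, only the colour singlets appear to be known, from work on fully heavy tetraquarks [10, 11].

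Exponentiating the first-order Coulomb term is an old approximation in plasma physics [12]. For commuting potentials the lower bound in Eq. (1.1) is Feynman's use of Jensen's inequality [13]. That argument does not apply to colour matrices, so we give a different one.

Section 2 contains the derivations. Section 3 gives the integrated and differential cross sections, and Section 4 summarises the results and their limitations.

## 2 Details of the calculation

### 2.1 Factorisation and colour channels

We treat the top quarks as stable and work in pure QCD. As in Ref. [9], we count $\alpha_s/\beta$ and $\alpha_s\ln\beta$ as being of order one. We take $1-z\sim\beta^2$, where $z=Q^2/\hat s$.

At leading power the hard process creates two quarks $(1,2)$ and two antiquarks $(3,4)$ at one point. They then evolve with

$$H=\sum_{k=1}^4\frac{\mathbf p_k^2}{2m}-\alpha_s\sum_{I=(kl)}\frac{\chi_I}{|\mathbf x_k-\mathbf x_l|},\qquad \chi_{(kl)}=-\mathbf T_k\cdot\mathbf T_l . \tag{2.1}$$

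The centre-of-mass motion is removed, and the coupling in $H$ is taken at a scale of order $m\beta$. All other potentials, including many-body ones, carry extra powers of $\alpha_s$ or $\beta$.

Gluons of momentum $m\beta^2$ couple at leading power through $A_0^e(t,\mathbf 0)\sum_kT_k^e$. The total charge commutes with $H$. The evolution is therefore the product of $e^{-\mathrm iHt}$ and one Wilson line in the representation $R$. This is the decoupling argument of Ref. [9], which does not depend on the number of heavy particles.

The quarks form $\bar3$ or $6$, and the antiquarks form $3$ or $\bar6$. A channel $\kappa$ consists of these two representations and of $R$. Each such triple occurs once. The Hamiltonian commutes with the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$ of position and colour, and at the origin these act on colour alone. Hence different channels do not interfere.

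For the initial states $i=gg,\,q\bar q$ we obtain

$$Q^2\frac{d\hat\sigma_i}{dQ^2}=\hat\sigma_i^{(0)}(\beta)\sum_\kappa w_{i\kappa}\,K_\kappa(\alpha_s/\beta)\,\mathcal W_{iR}(z). \tag{2.2}$$

Here $w_{i\kappa}$ is the fraction of the Born cross section $\hat\sigma_i^{(0)}$ in channel $\kappa$. With $H_0$ the free Hamiltonian, the Coulomb factors in energy and in Laplace space are

$$K_\kappa=\frac{\langle0,\kappa|\delta(E-H)|0,\kappa\rangle}{\langle0|\delta(E-H_0)|0\rangle},\qquad 
\mathcal J_\kappa=\frac{\langle0,\kappa|e^{-\tau H}|0,\kappa\rangle}{\langle0|e^{-\tau H_0}|0\rangle}. \tag{2.3}$$

The product $\hat\sigma^{(0)}K_\kappa$ is proportional to the numerator of $K_\kappa$, and so it also makes sense for $E<0$.

The soft factor $\mathcal W_{iR}$ is known [5, 9, 14]. At NLL its Mellin moments $\Delta_{iR}(N)$ are given by

$$\ln\Delta_{iR}=\int_0^1dz\,\frac{z^{N-1}-1}{1-z}\left[2\int_{\mu_F^2}^{(1-z)^2Q^2}\frac{dk^2}{k^2}A_i(\alpha_s(k^2))-\frac{C_R}{\pi}\,\alpha_s\big((1-z)^2Q^2\big)\right], \tag{2.4}$$

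where $A_i=C_i\frac{\alpha_s}{\pi}\big[1+\frac{\alpha_s}{2\pi}(\frac{67}6-\frac{\pi^2}2-\frac{5n_f}9)\big]$, $C_{gg}=3$ and $C_{q\bar q}=C_F=\frac43$.

We need three colour sums. The first is $\sum_I\chi_I=\chi_R$. For the second, note that $\chi_I$ has eigenvalues $\frac23,-\frac13$ for $tt$ and $\bar t\bar t$, and $\frac43,-\frac16$ for $t\bar t$. Thus $\chi_I^2$ is linear in $\chi_I$. With $d=\chi_{12}+\chi_{34}$,

$$S_\kappa\equiv\sum_I\chi_I^2=\tfrac76\chi_R-\tfrac56d+\tfrac43 .$$

The third sum, $S'_\kappa$, is that of $\langle\chi_I\chi_{I'}\rangle$ over ordered pairs $I,I'$ that share exactly one particle:

$$S'_\kappa=\chi_R^2-S_\kappa-2\langle\chi_{12}\chi_{34}+\chi_{13}\chi_{24}+\chi_{14}\chi_{23}\rangle .$$

Write $\chi_{13}=\frac32\Pi_{13}-\frac16$, where $\Pi_{13}$ is the singlet projector, and similarly for the other $t\bar t$ pairs. Then

$$\chi_{13}\chi_{24}+\chi_{14}\chi_{23}=-\tfrac1{18}-\tfrac16(\chi_R-d)+\tfrac94(\Pi_{13}\Pi_{24}+\Pi_{14}\Pi_{23}).$$

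The last bracket is $\frac23$ in $(\bar3,3;1)$, $\frac43$ in $(6,\bar6;1)$ and zero otherwise. The results are in Table 1.

We define $\lambda_R$ as half the largest $S_\kappa$ at given $R$:

$$\lambda_1=\tfrac52,\qquad\lambda_8=\tfrac{13}8,\qquad\lambda_{10}=\tfrac13,\qquad\lambda_{27}=\tfrac16 . \tag{2.5}$$

| $\kappa$ | $\chi_R$ | $S_\kappa$ | $S'_\kappa$ | $M_\kappa$ | $\widetilde M_\kappa$ | $27\,W_{gg,\kappa}$ | $27\,W_{q\bar q,\kappa}$ |
|---|---|---|---|---|---|---|---|
| $(\bar3,3;1)$ | 8/3 | 10/3 | 4/9 | 0.2530 | 0.2659 | 4108 | 1536 |
| $(6,\bar6;1)$ | 8/3 | 5 | −26/9 | 0.3325 | 0.3487 | 242 | 0 |
| $(\bar3,3;8)$ | 7/6 | 19/12 | −19/18 | 0.1034 | 0.1085 | 574 | 4800 |
| $(6,3;8)$ + c.c. | 7/6 | 29/12 | −2/9 | 0.1762 | 0.1851 | 972 | 0 |
| $(6,\bar6;8)$ | 7/6 | 13/4 | −25/18 | 0.2226 | 0.2336 | 338 | 0 |
| $(6,3;10)$ + c.c. | −1/3 | 2/3 | −2/9 | 0.0465 | 0.0488 | 4320 | 0 |
| $(6,\bar6;27)$ | −4/3 | 1/3 | 10/9 | 0.0394 | 0.0416 | 162 | 0 |

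*Table 1: Colour sums, the constants of Eqs. (2.15) and (2.16), and the squared Born amplitudes $W$ of Section 2.2.*

### 2.2 Born amplitudes at threshold

Set $m=g_s=1$. Every top quark has momentum $(1,\mathbf 0)$, and the incoming momenta are $k_{1,2}=(2,0,0,\pm2)$. We first give the two heavy lines different flavours. From each line we remove the Pauli spinors and a factor $2m$. The symbol $\otimes$ separates the two lines, and $\mathcal A$ denotes 16 times the resulting amplitude.

**Gluon fusion.** In this subsection $a$ and $b$ stand for the generators of the incoming gluons, and $c$ for the summed generator of the exchanged gluon. For transverse polarisations define

$$e_n=\boldsymbol\epsilon_n\cdot\boldsymbol\sigma,\qquad e_1e_2=\epsilon_S+\epsilon_A\sigma_3,\qquad 
\Theta=e_1\otimes e_2+e_2\otimes e_1-\epsilon_S\,\sigma_\perp^k\otimes\sigma_\perp^k .$$

The amplitude is the exchange of one gluon between two quark currents in the classical field of the incoming gluons. In background Feynman gauge [15] the gluon kinetic operator is $(D^2)_{cd}\,g^{\mu\nu}+2f^{ced}F^{e\mu\nu}$.

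Two simplifications occur at threshold. The $s$-channel part of the classical field is a spatial polar vector. It cannot create the parity-even final state and drops out. The remaining field is transverse to all momenta, so the term $A\cdot\partial$ in $D^2$ vanishes.

In the Dirac representation, absorption of gluon 1 changes the spinors as follows:

$$\bar u=(1,0)\to-\tfrac12(\sigma_3e_1,\,e_1)\,a,\qquad v=(0,1)^T\to-\tfrac12(e_1,\,\sigma_3e_1)^T\,a .$$

For gluon 2 the sign of $\sigma_3$ is reversed. After two absorptions the propagator factor is $\mathrm{diag}(\frac14,-\frac12)$ on the quark side and $\mathrm{diag}(-\frac12,\frac14)$ on the antiquark side. The currents with zero, one and two absorbed gluons are therefore

$$\begin{aligned}
j_0^0&=0,\qquad j_0^k=\sigma^kc,\\
j_1^0&=\tfrac12e_1[a,c],\qquad j_1^k=-\tfrac12\big(\sigma_3e_1\sigma^k\,ac+\sigma^k\sigma_3e_1\,ca\big),\\
j_{12}^k&=-\tfrac18\big(e_1e_2\sigma^k\,abc+\sigma^ke_1e_2\,cab\big)-\tfrac12e_1\sigma^k_\perp e_2\,acb+(1,a\leftrightarrow2,b).
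\end{aligned}$$

Absorption of gluon 1 by the exchanged gluon adds $\frac12[a,c](2\epsilon_1^\mu\sigma_3-k_1^\mu e_1)$ to $j_1^\mu$. The sum is

$$\hat\jmath_1^\mu=\tfrac12[a,c]\big(\epsilon_1^\mu\sigma_3-\tfrac12k_1^\mu e_1\big)-\tfrac{\mathrm i}2(\hat{\mathbf z}\times\boldsymbol\epsilon_1)^\mu\{a,c\}.$$

In $\hat\jmath_2$ both $\hat{\mathbf z}$ and $\sigma_3$ change sign. The exchanged gluon has virtuality $4$ next to a bare current and $-4$ between the two absorptions. With $C_{ab}=[a,c]\otimes[b,c]$,

$$\begin{aligned}
\mathcal A={}&4\big(j_{12}^\mu\otimes j_{0\mu}+j_0^\mu\otimes j_{12\mu}\big)-4\big(\hat\jmath_1^\mu\otimes\hat\jmath_{2\mu}+\hat\jmath_2^\mu\otimes\hat\jmath_{1\mu}\big)\\
&+\epsilon_S(\sigma^k\otimes\sigma^k)(C_{ab}+C_{ba})+2(e_1\otimes e_2-e_2\otimes e_1)(C_{ab}-C_{ba}).
\end{aligned}$$

The second line is the two-gluon contact term of the kinetic operator. On reducing the Pauli matrices, the structure $e_1\otimes e_2-e_2\otimes e_1$ cancels because $[[a,b],c]\otimes c=C_{ba}-C_{ab}$. We are left with

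$$\begin{aligned}
\mathcal A={}&\tfrac12\epsilon_S(\sigma^k\otimes\sigma^k)\,\{\{a,b\},c\}\otimes c+\epsilon_S\,\{a,c\}\otimes\{b,c\}+\Theta\,\big[2(acb+bca)\otimes c-C_{ab}\big]\\
&+\epsilon_A(\sigma_3\otimes1)\big[\tfrac12c\otimes\{[a,b],c\}-[a,c]\otimes\{b,c\}+[b,c]\otimes\{a,c\}\big]\\
&+(\text{lines exchanged}).
\end{aligned} \tag{2.6}$$

Now use $c\otimes c=P/2-1/6$, where $P$ exchanges colour indices. Define

$$\begin{gathered}
U=\{a,b\}\otimes1+1\otimes\{a,b\},\qquad V=a\otimes b+b\otimes a,\qquad Z=a\otimes b-b\otimes a,\\
t_\pm=[a,b]\otimes1\pm1\otimes[a,b],\qquad\Sigma_\pm=\sigma_3\otimes1\pm1\otimes\sigma_3 .
\end{gathered}$$

Equation (2.6) becomes

$$\begin{aligned}
\mathcal A={}&\epsilon_S\Big[\big(\tfrac P2-\tfrac16\big)U\,\sigma^k\otimes\sigma^k+\big(V+\tfrac U2\big)P-\tfrac23V\Big]+\Theta\Big[\big(V+\tfrac U2\big)P-\tfrac U3\Big]\\
&-\epsilon_A\Big[\Sigma_+t_+\big(\tfrac P4+\tfrac1{12}\big)+\Sigma_-\big(ZP-\tfrac1{12}t_-\big)\Big].
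\end{aligned}$$

For identical quarks, antisymmetrisation doubles the amplitude. It also restricts each like pair to $P=-1$ with spin 1, or to $P=+1$ with spin 0.

Let $\delta=\delta^{ab}$ and $\mathcal D=d^{abe}(T^e\otimes1+1\otimes T^e)$. The decompositions into irreducible representations are

$$U=\tfrac23\delta+\mathcal D,\quad V|_{P=-1}=-\tfrac16\delta-\mathcal D,\quad V|_{P=1}=\tfrac1{12}\delta+\tfrac15\mathcal D+V_{27},\quad ZP=\tfrac13t_-+Z_{10},$$

where $Z_{10}$ contains both decuplets. They give

$$\begin{aligned}
\mathcal A_{\bar33}&=-\tfrac12\epsilon_S(\delta-\mathcal D)-\Theta\big(\tfrac7{18}\delta-\tfrac16\mathcal D\big)+\tfrac16\epsilon_A\Sigma_+t_+,\\
\mathcal A_{6\bar6}&=\epsilon_S\big(-\tfrac{11}{36}\delta-\tfrac{13}{30}\mathcal D+\tfrac13V_{27}\big),\\
\mathcal A_{63}+\mathcal A_{\bar3\bar6}&=-\epsilon_A\Sigma_-\big(\tfrac14t_-+Z_{10}\big).
\end{aligned} \tag{2.7}$$

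The squared colour norms, summed over $a$ and $b$, are:

- $24$, $\frac{20}3$ and $12$ for $\delta$, $\mathcal D$ and $t_+$ in the first line;
- $48$, $\frac{100}3$ and $27$ for $\delta$, $\mathcal D$ and $V_{27}$ in the second;
- $72$ and $20$ for $t_-$ and $Z_{10}$ in the third.

The polarisation sums are $\sum|\epsilon_S|^2=\sum|\epsilon_A|^2=2$ and $\sum\mathrm{Tr}\,\Theta^\dagger\Theta=32$. Further, $\mathrm{Tr}\,\Sigma_+^2=8$, and each singlet–triplet block of $\Sigma_-$ has squared norm 4. Multiplying these factors gives the values $W_{gg,\kappa}=\sum|\mathcal A_\kappa|^2$ of Table 1.

**Quark annihilation.** Parity again removes the $s$-channel gluon, so both heavy pairs are emitted from the light line. Let $\mathbf j=\bar v\boldsymbol\gamma u$ be the light-quark current. It is transverse, with $\sum|\mathbf j|^2=64$. Up to a phase,

$$\mathcal A=\tfrac12\big(\sigma_3\otimes\mathbf j\cdot\boldsymbol\sigma+\mathbf j\cdot\boldsymbol\sigma\otimes\sigma_3\big)\,\{T^c,T^d\}_{\rm light}\;T^c\otimes T^d .$$

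Only spin-1 pairs contribute, and the spin sum is 128. For $P=-1$ the colour factor is $-\frac29-\frac56T^e_{\rm light}(T^e\otimes1+1\otimes T^e)$. Its singlet and octet parts have squared norms $\frac49$ and $\frac{25}{18}$. This gives the last column of Table 1.

**Cross sections.** The full amplitude is $g_s^4\mathcal A/(2m^2)$, and the non-relativistic phase space is $m^4\beta^7/(840\pi^4)$. We include the flux $1/(32m^2)$, the symmetry factor $\frac14$ and the initial-state averages $\frac1{256}$ and $\frac1{36}$. Then

$$\hat\sigma^{(0)}_{gg}=\frac{893}{967680}\,\frac{\alpha_s^4\beta^7}{m^2},\qquad
\hat\sigma^{(0)}_{q\bar q}=\frac{11}{2835}\,\frac{\alpha_s^4\beta^7}{m^2},\qquad
w_{i\kappa}=\frac{W_{i,\kappa}}{\sum_{\kappa'}W_{i,\kappa'}} . \tag{2.8}$$

**Checks.** The singlet parts of $W_{gg}$ are $\frac{242}{27}$ for $6\bar6$, $36$ for $\bar33$ with total spin 0, and $\frac{3136}{27}$ for total spin 2. The singlet part of $W_{q\bar q}$ is $\frac{512}9$. Multiplied by a common factor 64, these are exactly the tetraquark coefficients $\frac{15488}{27}$, $2304$, $\frac{200704}{27}$ and $\frac{32768}9$ of Ref. [11].

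The $\epsilon_A$ term has no singlet part and needs a separate test. A tree amplitude must vanish when the generator of gluon 1 is replaced by charges proportional to $p\cdot k_1$ on each leg [16]. Here this sends $[a,b]\to4b$ and, on the line without $b$, $[a,c]\to2c$ and $\{a,c\}\to0$. The $\epsilon_A$ bracket of Eq. (2.6) becomes $2c\otimes\{b,c\}-2c\otimes\{b,c\}=0$, as required.

### 2.3 The Coulomb series

Choose orthonormal Jacobi coordinates $y=(\mathbf y_1,\mathbf y_2,\mathbf y_3)$, so that $\mathbf x_k-\mathbf x_l=\sqrt2\,n_I\cdot y$ with unit vectors $n_I\in\mathbb R^3$. The product $n_I\cdot n_{I'}$ is $\pm\frac12$ for pairs that share one particle and zero for disjoint pairs. Moreover,

$$\sum_In_In_I^T=2\cdot\mathbb 1 . \tag{2.9}$$

By the Feynman–Kac formula, $\mathcal J_\kappa$ is the average of a time-ordered exponential over Brownian paths with $y(0)=y(\tau)=0$. We make the standard change of variables

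$$t=\frac{\tau}{1+e^{-2u}},\qquad y(t)=\sqrt{\frac{t(\tau-t)}{m\tau}}\;\zeta(u).$$

The nine components of $\zeta$ are independent stationary Gaussian processes with covariance $e^{-|u-u'|}$. With $r_I=|n_I\cdot\zeta|$,

$$\mathcal J_\kappa=\mathbb E\,\Big\langle\kappa\Big|\,\mathrm T\exp\int_{-\infty}^\infty du\,f(u)\sum_I\frac{\chi_I}{r_I(u)}\,\Big|\kappa\Big\rangle,\qquad f(u)=\frac{\xi}{\sqrt2\cosh u}. \tag{2.10}$$

The exponential may be expanded under the average for any complex $\xi$. Indeed, Hölder's inequality bounds the series of norms by a product of two-body Coulomb heat kernels, which are finite.

At order $n$, write each factor as $1/r=\int_0^\infty dx\,(2\pi x)^{-1/2}e^{-xr^2/2}$ and perform the Gaussian average. The substitutions $v^2=x/(1+x)$ and $\tan(\theta/2)=e^u$ give $\mathcal J_\kappa=\sum_n\mathcal J_{\kappa,n}\xi^n$, with

$$\mathcal J_{\kappa,n}=\pi^{-n/2}\sum_{I_1,\dots,I_n}\langle\kappa|\chi_{I_1}\cdots\chi_{I_n}|\kappa\rangle
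\int_{\pi>\theta_1>\dots>\theta_n>0}d^n\theta\int_{[0,1]^n}\frac{d^nv}{(\det G)^{3/2}} . \tag{2.11}$$

The symmetric matrix $G$ has entries

$$G_{jj}=1,\qquad G_{jk}=v_jv_k\,(n_{I_j}\cdot n_{I_k})\,\frac{\tan(\theta_k/2)}{\tan(\theta_j/2)}\quad(j<k).$$

The mean $\nu=\mathbb E(1/r_I)=\sqrt{2/\pi}$ is the same for all six pairs. The mean potential is therefore the number $\nu\chi_R$, and it can be taken out of the time ordering. Since $\nu\int f\,du=\sqrt\pi\,\xi$,

$$\mathcal J_\kappa=e^{\sqrt\pi\chi_R\xi}F_\kappa,\qquad 
F_\kappa=\mathbb E\,\Big\langle\kappa\Big|\mathrm T\exp\int fX\,du\Big|\kappa\Big\rangle,\qquad 
X=\sum_I\chi_I\Big(\frac1{r_I}-\nu\Big). \tag{2.12}$$

It is convenient to write $F_\kappa$ in operator form. Consider colour-valued functions of $\zeta$, with the Gaussian measure in the scalar product. The generator of the process is $L=-\nabla^2+\zeta\cdot\nabla$. It has eigenvalue $k$ on Hermite polynomials of degree $k$, and $\langle\phi|L|\phi\rangle=\|\nabla\phi\|^2$. Let $\Omega$ be the constant function $|\kappa\rangle$, taken with highest weight in $R$. Then

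$$\partial_u\phi=-(L-fX)\phi,\qquad\phi(-\infty)=\Omega,\qquad F_\kappa=\langle\Omega|\phi(\infty)\rangle . \tag{2.13}$$

The evolution preserves evenness in $\zeta$, the colour representation and weight, and the two exchange symmetries. In the sector with these quantum numbers the only constant functions are the multiples of $\Omega$. Hence

$$\langle\Omega|X|\Omega\rangle=0,\qquad L\ge2\ \text{ on the orthogonal complement of }\Omega . \tag{2.14}$$

For two Gaussian vectors with correlation $\rho$, the $v$ integrals in Eq. (2.11) give $\arcsin\rho/\rho$. We also have $\int du\,[\cosh u\cosh(u+u')]^{-1}=2u'/\sinh u'$. It follows that $F_\kappa=1+M_\kappa\xi^2+O(\xi^3)$, where

$$M_\kappa=S_\kappa D(1)+S'_\kappa D(\tfrac12),\qquad 
D(x)=\frac4\pi\int_0^1d\rho\,\frac{\ln(1/\rho)}{1-\rho^2}\left[\frac{\arcsin x\rho}{x\rho}-1\right]. \tag{2.15}$$

Expanding the arcsine gives

$$D(x)=\frac4\pi\sum_{n\ge1}\binom{2n}{n}\frac{(x/2)^{2n}}{2n+1}\sum_{k\ge n}\frac1{(2k+1)^2},$$

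so that $D(\frac12)=0.013214$. The same steps apply to a single pair of unit charge, whose Sommerfeld factor has the transform $1+\sqrt\pi\,\xi+\frac{\pi^2}6\xi^2+\dots$. This gives $D(1)=\frac{\pi^2}6-\frac\pi2=0.074138$.

We shall also need $\widetilde M_\kappa=\langle\Omega|XL^{-1}X|\Omega\rangle$. Integrating the same correlation function over the time difference yields

$$\widetilde M_\kappa=S_\kappa\widetilde D(1)+S'_\kappa\widetilde D(\tfrac12),\qquad 
\widetilde D(x)=\frac2\pi\left[1-\frac{\arcsin x}x+\ln\frac2{1+\sqrt{1-x^2}}\right]. \tag{2.16}$$

### 2.4 Bounds to all orders

Write $F_\kappa=\sum_nF_{\kappa,n}\xi^n$. We prove the following three statements:

$$|F_\kappa(\xi)|\le e^{\lambda_R(\mathrm{Re}\,\xi)^2}\quad\text{for all complex }\xi, \tag{2.17}$$

$$F_\kappa(\xi)\ge1\quad\text{for all }\xi\ge0, \tag{2.18}$$

$$|F_{\kappa,n}|\le m_{\kappa,n},\qquad\text{where}\quad\sum_nm_{\kappa,n}\xi^n=\left[1-\frac{\widetilde M_\kappa\,\xi^2}{1-\sqrt{\lambda_R}\,\xi}\right]^{-1}. \tag{2.19}$$

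**An estimate for $X$.** In the spirit of Dalgarno and Lewis [17], we write the perturbation as a divergence. Let

$$s(r)=\frac{\nu}{r^2}\int_0^\infty dx\,e^{-x^2/2}\big(e^{-rx}-1+rx\big).$$

An integration by parts in $x$ shows that $s'+(2/r-r)s=1/r-\nu$. The left-hand side is the divergence of $s\,\hat{\mathbf r}$ with respect to the Gaussian measure. From $0\le e^{-x}-1+x\le x^2/2$ we get $0\le s\le\frac12$.

With $\nabla_I=n_I\cdot\nabla$, an integration by parts in $\zeta$ now gives

$$\big|\langle\phi|\chi_I(r_I^{-1}-\nu)|\phi\rangle\big|
=2\,\big|\mathrm{Re}\,\langle s(r_I)\chi_I\phi\,|\,\hat{\mathbf r}_I\cdot\nabla_I\phi\rangle\big|
\le\|\chi_I\phi\|\,\|\nabla_I\phi\| .$$

By the definition of $\lambda_R$, $\sum_I\|\chi_I\phi\|^2\le2\lambda_R\|\phi\|^2$. By Eq. (2.9), $\sum_I\|\nabla_I\phi\|^2=2\|\nabla\phi\|^2$, which is the pair decomposition of the kinetic energy used by Hall and Post [18]. The Cauchy–Schwarz inequality then yields

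$$|\langle\phi|X|\phi\rangle|\le2\sqrt{\lambda_R}\,\|\phi\|\,\|\nabla\phi\| . \tag{2.20}$$

To avoid questions of operator domains, we first project Eq. (2.13) onto polynomials of bounded degree. It becomes a finite system of ordinary differential equations, and Eqs. (2.14) and (2.20) still hold. The projection is removed at the end.

**Upper bound.** Equation (2.20) implies

$$\partial_u\|\phi\|^2=-2\|\nabla\phi\|^2+2\,(\mathrm{Re}f)\,\langle\phi|X|\phi\rangle\le2\lambda_R(\mathrm{Re}f)^2\|\phi\|^2 .$$

Since $\int(\mathrm{Re}f)^2du=(\mathrm{Re}\,\xi)^2$ and $|F_\kappa|\le\|\phi(\infty)\|$, Eq. (2.17) follows.

**Lower bound.** Let $\xi>0$. The operator $L-fX$ is Hermitian and $f$ is even. The evolution from $0$ to $\infty$ is therefore the adjoint of that from $-\infty$ to $0$, and $F_\kappa=\|\phi(0)\|^2$.

Let brackets denote expectation values in $\phi/\|\phi\|$, and put $h=\langle L-fX\rangle$. Equation (2.13) gives $h'=-2\,\mathrm{Var}(L-fX)-f'\langle X\rangle$. Substituting $\langle X\rangle=(\langle L\rangle-h)/f$, we find

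$$\Big(\frac hf\Big)'=-\frac2f\,\mathrm{Var}(L-fX)-\frac{f'}{f^2}\,\langle L\rangle .$$

For $u<0$ both terms are non-positive, because $f$ increases there.

As $u\to-\infty$ we have $f\sim\sqrt2\,\xi e^u$ and $\phi=\Omega+O(e^u)$. Thus $\langle L\rangle=O(e^{2u})$ and $\langle X\rangle\to0$, so that $h/f\to0$. It follows that $h\le0$ for all $u\le0$. Then $\partial_u\ln\|\phi\|^2=-2h\ge0$, which proves Eq. (2.18). Commutativity of the colour matrices has not been used.

**Bound on the coefficients.** Let $\Pi$ project onto the complement of $\Omega$. In the Dyson series of Eq. (2.13), insert $|\Omega\rangle\langle\Omega|+\Pi$ between consecutive factors of $X$. Each term splits into blocks that start and end in $\Omega$ and stay in the complement in between. By Eq. (2.14), every block has $k\ge2$ insertions.

Such a block maps the coefficient $p(u)$ of $\Omega$ to

$$(\mathcal B_kp)(u)=\int_{-\infty}^udu'\,\big\langle g(u')\,\big|\,\big[\mathcal R(\mathcal V\mathcal R)^{k-2}gp\big](u')\big\rangle,$$

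where $g=fX\Omega$, $\mathcal V=f\,\Pi X\Pi$ and $\mathcal R=(\partial_u+L)^{-1}\Pi$. On square-integrable functions of $u$,

$$\|L^{1/2}\mathcal RL^{1/2}\|\le1,\qquad
\|L^{-1/2}\mathcal VL^{-1/2}\|\le\sqrt{\lambda_R}\,|\xi|,\qquad
\|L^{-1/2}g\|^2\le\widetilde M_\kappa|\xi|^2 .$$

The first inequality follows by Fourier transformation in $u$. The second follows from Eqs. (2.14) and (2.20) with $|f|\le|\xi|/\sqrt2$. The third follows from the definition of $\widetilde M_\kappa$. Hence

$$\sup|\mathcal B_kp|\le\widetilde M_\kappa|\xi|^2\big(\sqrt{\lambda_R}\,|\xi|\big)^{k-2}\sup|p| .$$

Summing over all sequences of blocks with $n$ insertions in total gives Eq. (2.19).

**Removing the projection.** The polynomial projectors commute with $L$ and converge strongly to the identity. The block formula involves only the bounded operators above, so each Taylor coefficient converges to its unprojected value. The bound (2.17) is uniform in the degree. Cauchy's estimates then give locally uniform convergence of the full series. Equations (2.17)–(2.19) therefore hold for $F_\kappa$ itself, and Eq. (1.1) is proved.

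### 2.5 Transformation to energy space

The upper bound shows that the spectral density in Eq. (2.3) vanishes for $E<-\lambda_Rm\alpha_s^2$. It also gives, for every $r>0$,

$$|\mathcal J_{\kappa,n}|\le r^{-n}\exp\big(\sqrt\pi\,|\chi_R|\,r+\lambda_Rr^2\big). \tag{2.21}$$

We claim that, with $\eta=\alpha_s/\beta$,

$$K_\kappa(\eta)=\sum_{n\ge0}\gamma_n\,\mathcal J_{\kappa,n}\,\eta^n,\qquad
\gamma_n=\frac{2^{-n/2}\,\Gamma(9/2)}{\Gamma\big((9-n)/2\big)},\qquad\text{for }\eta^2<\frac2{\lambda_R}. \tag{2.22}$$

In particular, the series represents the exact Coulomb factor in every channel when $\beta>\sqrt5\,\alpha_s/2$.

Convergence follows from Eq. (2.21) with $r^2=n/(2\lambda_R)$. To identify the sum, choose units with $m\alpha_s^2=1$. Normalise the spectral density so that its Laplace transform is $\tau^{-9/2}\mathcal J_\kappa$. From this density subtract $\mathcal J_{\kappa,n}\,\theta(E)\,E^{(7-n)/2}/\Gamma\big((9-n)/2\big)$ for $n\le8$, and call the remainder $\varrho$.

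The Laplace transform of $\varrho$ is $\sum_{n\ge9}\mathcal J_{\kappa,n}\tau^{(n-9)/2}$. Multiplying it by $\tau^5e^{-\omega\tau}$ and integrating over $\tau$ gives, for large positive $\omega$,

$$5!\int\frac{\varrho(E)\,dE}{(E+\omega)^6}=\sum_{n\ge9}\mathcal J_{\kappa,n}\,\Gamma\Big(\frac{n+3}2\Big)\,\omega^{-(n+3)/2}.$$

The right-hand side converges for $|\omega|>\lambda_R$, so the identity continues to both sides of the cut at $\omega=-E$. The discontinuity shows that $\varrho$ and its claimed series have the same fifth derivative for $E>\lambda_R$. They can therefore differ only by a polynomial.

This series falls as $E^{-3/2}$, since $\gamma_9=0$. A non-zero polynomial would then make the Laplace transform of $\varrho$ diverge as $\tau\to0$. That transform is bounded, so the polynomial vanishes and Eq. (2.22) holds.

## 3 Predictions for the LHC

### 3.1 Integrated cross section

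Take Mellin moments of the partonic cross section with respect to $16m^2/\hat s$, including the bound-state region. Near threshold $(16m^2/\hat s)^N\simeq z^Ne^{-NE/2m}$, so that $\tau=N/(2m)$. Equation (2.2) becomes

$$\hat\sigma_i(N)=\hat\sigma_i^{(0)}(N)\sum_\kappa w_{i\kappa}\,\Delta_{iR}(N)\,e^{\sqrt\pi\chi_R\xi}\,F_\kappa(\xi),\qquad\xi=\alpha_s\sqrt{N/2}. \tag{3.1}$$

This formula resums the Coulomb terms and the NLL soft logarithms simultaneously.

If the soft factor is left out, the Coulomb enhancement is at least

$$\begin{aligned}
gg:&\quad\frac{725\,e^{8\sqrt\pi\xi/3}+314\,e^{7\sqrt\pi\xi/6}+720\,e^{-\sqrt\pi\xi/3}+27\,e^{-4\sqrt\pi\xi/3}}{1786},\\[2pt]
q\bar q:&\quad\frac{8\,e^{8\sqrt\pi\xi/3}+25\,e^{7\sqrt\pi\xi/6}}{33}.
\end{aligned} \tag{3.2}$$

Equations (2.15) and (2.19) limit the excess. At $\xi=0.3$, for example, the exact $gg$ factor lies between $2.34$ and $2.44$. Its NLO truncation is $1.60$.

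Expanding Eq. (3.1) to first order gives the threshold singularities of the NLO cross section of Ref. [2] in analytic form. With $\beta$ evaluated at $Q^2=\hat s$ and $\ell=\ln(4\beta^2)-\frac{352}{105}$,

$$\frac{\hat\sigma_i^{\rm NLO}}{\hat\sigma_i^{(0)}}=1+\frac{35\pi\bar\chi_i}{32\sqrt2}\,\frac{\alpha_s}\beta+\frac{\alpha_s}\pi\left[2C_i\,\ell\Big(\ell+\ln\frac{16m^2}{\mu_F^2}\Big)-\Big(\frac{16}3-2\bar\chi_i\Big)\ell+O(1)\right]. \tag{3.3}$$

The averaged charges are $\bar\chi_{gg}=\frac{6071}{5358}$ and $\bar\chi_{q\bar q}=\frac{101}{66}$.

### 3.2 Differential cross section

The Coulomb correction to the invariant mass distribution is $K_i=\sum_\kappa w_{i\kappa}K_\kappa$. Put $x=\sqrt\pi\chi_R$. For $n\ge2$, Eqs. (2.12), (2.15) and (2.19) give

$$\left|\mathcal J_{\kappa,n}-\frac{x^n}{n!}-M_\kappa\frac{x^{n-2}}{(n-2)!}\right|\le\sum_{k=3}^nm_{\kappa,k}\,\frac{|x|^{n-k}}{(n-k)!}. \tag{3.4}$$

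Inserting the entries of Table 1 into Eq. (2.22), we obtain

$$\begin{aligned}
K_{gg}&=1+2.753\,\eta+9.057\,\eta^2+(16.24\pm0.47)\,\eta^3+(21.5\pm2.8)\,\eta^4+\dots,\\
K_{q\bar q}&=1+3.718\,\eta+7.818\,\eta^2+(12.00\pm0.43)\,\eta^3+(14.2\pm2.3)\,\eta^4+\dots
\end{aligned} \tag{3.5}$$

The intervals are the bounds (3.4). The terms in $\eta^2$, $\eta^3$ and $\eta^4$ are the leading threshold singularities at NNLO, N$^3$LO and N$^4$LO.

To sum all orders we use Eq. (3.4) up to $n=8$. The odd terms with $n\ge9$ vanish. For even $n\ge10$ we use Eq. (2.21) with $r=\sqrt{n/10}$, $|\chi_R|\le\frac83$ and $\lambda_R\le\frac52$. The resulting bound on $|\gamma_n\mathcal J_{\kappa,n}|$ is below 142 at $n=10$. It grows by less than a factor 2.7 from one even $n$ to the next. For $\eta\le0.4$ the whole tail is therefore smaller than $142\,\eta^{10}/(1-2.7\eta^2)$. Table 2 shows the results.

| $\alpha_s/\beta$ | $K_{gg}$, NLO | $K_{gg}$, all orders | $K_{q\bar q}$, NLO | $K_{q\bar q}$, all orders |
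|---|---|---|---|---|
| 0.1 | 1.275 | 1.3845 ± 0.0009 | 1.372 | 1.4635 ± 0.0008 |
| 0.2 | 1.551 | 2.085 ± 0.013 | 1.744 | 2.180 ± 0.011 |
| 0.3 | 1.826 | 3.315 ± 0.076 | 2.115 | 3.296 ± 0.059 |
| 0.4 | 2.101 | 5.42 ± 0.34 | 2.487 | 5.04 ± 0.26 |

*Table 2: The leading-power Coulomb factor. The intervals bound the sum of the Coulomb series. They do not include corrections suppressed by $\alpha_s$ or $\beta$.*

For $\alpha_s=0.12$ and $m=173$ GeV, the last two rows correspond to 55 GeV and 31 GeV above threshold. There the terms beyond NLO raise the $gg$ Coulomb factor by about 80% and 160%.

The NLO+NNLL prediction contains the Coulomb terms only through the NLO cross section and the one-loop hard function [7]. In the region $\beta\ll1$ it is therefore improved, without double counting, by adding

$$Q^2\frac{d\,\delta\hat\sigma_i}{dQ^2}=\hat\sigma_i^{(0)}(\beta)\sum_\kappa w_{i\kappa}\left[K_\kappa(\eta)-1-\frac{35\pi\chi_R}{32\sqrt2}\,\eta\right]\mathcal W_{iR}(z). \tag{3.6}$$

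## 4 Summary and Conclusions

We have extended the Coulomb corrections to four top quark production from first order to all orders in $\alpha_s/\beta$, and combined them with NLL soft-gluon resummation. The hard coefficients are given in closed form in Eqs. (2.7) and (2.8). The Coulomb factor is given by the convergent series (2.11). Its first-order term exponentiates with a coefficient fixed by the total colour, and the remainder obeys the bounds (2.17)–(2.19). In energy space the series converges for $\beta>\sqrt5\,\alpha_s/2$. The bounds fix its sum to 2.3% or better at $\alpha_s/\beta=0.3$.

Beyond second order the coefficients are expressed as integrals and bounded, but not evaluated in closed form. The results hold for stable top quarks in pure QCD and at leading power in $\beta$. Corrections of relative order $\beta^2$ have not been computed and may be sizeable.

The LHC spectrum peaks near $Q=1.2$ TeV [6], well outside the threshold region, so we quote no new value for the total hadronic cross section. The improvement concerns the partonic cross section near threshold and the lower end of the invariant mass distribution. There the terms resummed here are as large as those kept at NLO+NNLL.

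## References

[1] ATLAS Collaboration, Eur. Phys. J. C 83 (2023) 496; CMS Collaboration, Phys. Lett. B 847 (2023) 138290.

[2] G. Bevilacqua and M. Worek, JHEP 07 (2012) 111, arXiv:1206.3064.

[3] R. Frederix, D. Pagani and M. Zaro, JHEP 02 (2018) 031, arXiv:1711.02116.

[4] T. Ježo and M. Kraus, Phys. Rev. D 105 (2022) 114024, arXiv:2110.15159.

[5] M. van Beekveld, A. Kulesza and L. Moreno Valero, arXiv:2212.03259.

[6] M. van Beekveld, A. Kulesza, M. Lupattelli and T. Saracco, arXiv:2505.10381.

[7] M. van Beekveld, A. Kulesza, M. Lupattelli and T. Saracco, arXiv:2612.35642.

[8] V. Fadin, V. Khoze and T. Sjöstrand, Z. Phys. C 48 (1990) 613.

[9] M. Beneke, P. Falgari and C. Schwinn, Nucl. Phys. B 828 (2010) 69, arXiv:0907.1443; Nucl. Phys. B 842 (2011) 414, arXiv:1007.5414.

[10] W.-L. Sang, T. Wang, Y.-D. Zhang and F. Feng, Phys. Rev. D 109 (2024) 056016, arXiv:2307.16150.

[11] Y. Wang and R. Zhu, arXiv:2510.02085, Eq. (10) and the text below it.

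[12] G. Kelbg, Ann. Phys. (Leipzig) 12 (1963) 219.

[13] R. P. Feynman, *Statistical Mechanics*, Benjamin (1972).

[14] R. Bonciani, S. Catani, M. L. Mangano and P. Nason, Nucl. Phys. B 529 (1998) 424, hep-ph/9801375.

[15] L. F. Abbott, Nucl. Phys. B 185 (1981) 189.

[16] S. J. Brodsky and R. W. Brown, Phys. Rev. Lett. 49 (1982) 966; R. W. Brown and S. G. Naculich, arXiv:1608.05291.

[17] A. Dalgarno and J. T. Lewis, Proc. Roy. Soc. A 233 (1955) 70.

[18] R. L. Hall and H. R. Post, Proc. Phys. Soc. 90 (1967) 381.
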